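# An equivalence of singularity categories for connective dg algebras and finite dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a dg algebra over a field, with finite dimensional cohomology lying in degrees $\le 0$. We construct an ordinary finite dimensional algebra $\Lambda$ whose derived category is obtained from that of $A$ by attaching finitely many exceptional objects. The two algebras have equivalent singularity categories, equal Cartan determinants, and the same Hochschild homology in non-zero degrees. Their finitistic dimensions are finite or infinite together. In particular, the Cartan determinant conjecture is equivalent to its extension to connective dg algebras.

## 1. Introduction

### 1.1.

We work over an arbitrary field $k$.

A dg algebra $A$ is *proper* if $\dim_k H^*(A)<\infty$, and *connective* if $H^n(A)=0$ for all $n>0$. Let $\mathsf D(A)$ be the derived category of right dg $A$-modules. It contains the subcategory $\operatorname{perf}A$ of perfect modules and the subcategory $\mathsf D^b(A)$ of modules with finite dimensional total cohomology. If $A$ is proper, its *singularity category* is
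$$
\mathsf D_{sg}(A):=\frac{\mathsf D^b(A)}{\operatorname{perf}A}.
$$
We call $A$ *regular* if this category is zero. For an ordinary finite dimensional algebra, regularity means finite global dimension.

### 1.2.

Holdaway and Smith [HS] proved that a finitely presented monomial algebra has the same category $\operatorname{QGr}$ as the path algebra of a quiver. Holdaway and Sisodia [HSi] allowed the arrows to have arbitrary positive degrees, and showed that those degrees can be removed by adding vertices.

Under Koszul duality, $\operatorname{QGr}kQ$ corresponds to the singularity category of an algebra with radical square zero [C, Sm]. Arrows of higher degree correspond to elements of negative cohomological degree in that algebra. We show that negative degrees can be removed by adding vertices for *every* proper connective dg algebra, whatever its products and higher products.

### 1.3. The main result

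Put
$$
w(A):=\sum_{j\ge 1,\ H^{-j}(A)\ne 0} j .
$$
The Cartan matrix $C(A)$ and the finitistic dimension $\operatorname{findim}A$ are defined in section 2.1.

**Theorem 1.1.** *Let $A$ be a proper connective dg $k$-algebra and let $r=w(A)$. There is a finite dimensional $k$-algebra $\Lambda$, concentrated in degree zero, with the following properties.*

1. *$\mathsf D^b(\Lambda)$ has a semiorthogonal decomposition into $\mathsf D^b(A)$ and $r$ exceptional objects. It restricts to a decomposition of $\operatorname{perf}\Lambda$ into $\operatorname{perf}A$ and the same objects.*
2. *There is a triangle equivalence $\mathsf D_{sg}(\Lambda)\equiv\mathsf D_{sg}(A)$.*
3. *$\det C(\Lambda)=\det C(A)$.*
4. *$HH_*(\Lambda)\cong HH_*(A)\oplus k^r$, with $k^r$ in degree zero.*
5. *$\operatorname{findim}\Lambda<\infty$ if and only if $\operatorname{findim}A<\infty$.*

The algebra $\Lambda$ is built one vertex at a time. Section 3 describes a single step, and section 4 proves the theorem.

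### 1.4. The Cartan determinant

A finite dimensional algebra of finite global dimension has Cartan determinant $\pm1$. The Cartan determinant conjecture [Z] says that the sign is always positive. It is known, for example, in global dimension two [Z], for positively graded algebras [W], and for representation-finite algebras [E, CG]. Liu, Shen and Zhang have raised the analogous question for finite dimensional dg algebras [LSZ, Question 1.3].

This conjecture was the aim of the present work, and **we neither prove nor disprove it**. We obtain only a reduction, Corollary 6.1: the conjecture is equivalent to its version for connective dg algebras.

### 1.5. Earlier work

Raedschelders and Stevenson [RS] showed that proper connective dg algebras have finite dimensional models. Orlov [O] embedded the perfect derived categories of finite dimensional dg algebras in categories with full semi-exceptional collections. Such an embedding gives no control over the complement. In Theorem 1.1 the complement is generated by exceptional objects, which is why the invariants are preserved.

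The matrix algebra in section 3.3 is a dg form of the construction of heredity ideals due to Parshall and Scott [PS]. The arguments in section 4.1 are the usual ones for a stratifying ideal; for the finitistic dimension, compare Happel [H]. The point of this paper is the choice of derivation in section 3.2.

## 2. Preliminaries

### 2.1. Notation

Differentials have degree $+1$, and unadorned tensor products are over $k$. A connective dg algebra $A$ is quasi-isomorphic to its subalgebra $\tau_{\le0}A$. We may therefore assume, when convenient, that $A^n=0$ for $n>0$.

Let $A$ be proper and connective. Modules over $H^0(A)$ are viewed as objects of $\mathsf D(A)$ in degree zero. They form the heart of the standard t-structure.

Let $S_1,\dots,S_n$ be the simple $H^0(A)$-modules. Choose primitive idempotents $\varepsilon_i\in H^0(A)$ such that $\varepsilon_iH^0(A)$ has top $S_i$. For a finite dimensional graded $H^0(A)$-module $N$, write
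$$
[N:S_j]:=\sum_p(-1)^p\,[N^p:S_j].
$$
The *Cartan matrix* of $A$ is given by
$$
C(A)_{ij}:=[\varepsilon_iH^*(A):S_j].
$$

For $M\in\operatorname{perf}A$, put
$$
\operatorname{pd}M:=\sup\{p \mid \operatorname{Hom}(M,S_i[p])\neq0\text{ for some }i\}.
$$
The *finitistic dimension* of $A$ is
$$
\operatorname{findim}A:=\sup\{\operatorname{pd}M \mid M\in\operatorname{perf}A,\ H^{<0}(M)=0\}.
$$
For an ordinary algebra this is the usual small finitistic dimension. Indeed, suppose $M$ is a minimal complex of projectives with $H^{<0}(M)=0$ and $\operatorname{pd}M>0$. Then $\operatorname{pd}M$ is the projective dimension of the cokernel of $M^{-1}\to M^0$.

All these notions are invariant under quasi-isomorphism.

### 2.2.

Let $\pi:A'\to A$ be a surjective homomorphism of proper connective dg algebras. We say that $\pi$ *deletes a vertex* if there is a non-zero idempotent $e\in (A')^0$ such that $de=0$, $eA'e=ke$, and the sequence
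$$
0\longrightarrow A'e\otimes eA'\xrightarrow{\ \text{mult}\ }A'\xrightarrow{\ \pi\ }A\longrightarrow0 \tag{2.1}
$$
is exact.

We use one further result, the additivity of Hochschild homology.

**Proposition 2.1** (Keller [K])**.** *If a pretriangulated dg category has a semiorthogonal decomposition, then its Hochschild homology is the direct sum of the Hochschild homologies of the components.*

## 3. Adding a vertex

In this section $A$ is a proper dg algebra with $A^n=0$ for $n>0$, and $w(A)>0$. Put $B=H^0(A)$ and let $q:A\to B$ be the projection. Let $m\ge1$ be the least integer such that
$$
M:=H^{-m}(A)\neq0 .
$$

### 3.1. Two modules

The subspace $A^{<-m}\oplus d(A^{-m-1})$ is a dg ideal of $A$. Let $Z$ be the quotient, viewed as a right dg $A$-module. Its cohomology is $B$ in degree $0$ and $M$ in degree $-m$. Hence
$$
Z':=\ker(Z\to B)
$$
has cohomology $M$, concentrated in degree $-m$.

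Let $Y=Z'[-1]$. For $z\in Z'$ we write $\bar z$ for the corresponding element of $Y$, so that
$$
|\bar z|=|z|+1,\qquad d\bar z=-\overline{dz},\qquad \bar z\,a=\overline{za}.
$$

Let $X=\operatorname{Hom}_k(B,k)$, placed in degree zero. It is a left dg $A$-module under $(a\varphi)(b)=\varphi(b\,q(a))$. Elements of negative degree act on $X$ as zero.

We identify the dg bimodule $X\otimes Y$ with $\operatorname{Hom}_k(B,Y)$. Its cohomology is $\operatorname{Hom}_k(B,M)$, concentrated in degree $1-m$.

### 3.2. A derivation

Choose a $k$-linear section $s:B\to Z^0=A^0$ of $q$. Define a map $D:A\to X\otimes Y$ of degree $+1$ by
$$
D(a)(b):=\overline{s(b)\,a-s\big(b\,q(a)\big)} .
$$
The element under the bar maps to zero in $B$, so it lies in $Z'$.

**Lemma 3.1.** *For homogeneous $a,a'\in A$,*
$$
D(aa')=D(a)\,a'+(-1)^{|a|}a\,D(a')\qquad\text{and}\qquad dD(a)+D(da)=0 .
$$
*The map $H^{-m}(A)\to H^{1-m}(X\otimes Y)$ induced by $D$ is injective.*

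**Proof.** We have
$$
s(b)aa'-s\big(bq(aa')\big)=\Big(s(b)a-s\big(bq(a)\big)\Big)a'+\Big(s\big(bq(a)\big)a'-s\big(bq(a)q(a')\big)\Big).
$$
Thus $D(aa')=D(a)a'+aD(a')$. The last term vanishes unless $|a|=0$, so inserting the sign $(-1)^{|a|}$ changes nothing.

Every element of $Z^0$ is a cycle, and $q(da)=0$. Therefore
$$
\big(dD(a)\big)(b)=-\overline{s(b)\,da}=-D(da)(b).
$$

Finally, let $a$ be a cycle of degree $-m$. Then $q(a)=0$, so $D(a)$ represents the element $b\mapsto b[a]$ of $\operatorname{Hom}_k(B,M)$. Evaluating it at $b=1$ recovers $[a]$. $\square$

Let $R=A\oplus(X\otimes Y)$ be the trivial square-zero extension of graded algebras. Give it the differential
$$
d(a,u)=\big(da,\ du+D(a)\big).
$$
By Lemma 3.1, $R$ is a dg algebra. The subspace $X\otimes Y$ is a dg ideal of $R$, with quotient $A$.

**Lemma 3.2.** *The dg algebra $R$ is proper and connective, and $H^{-m}(R)=0$. For $n\notin\{-m,1-m\}$ we have $H^n(R)\cong H^n(A)$.*

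**Proof.** The ideal $X\otimes Y$ has finite dimensional cohomology, all of it in degree $1-m\le0$. The long exact sequence gives the isomorphisms asserted. It also gives an exact sequence
$$
0\to H^{-m}(R)\to H^{-m}(A)\xrightarrow{D}H^{1-m}(X\otimes Y)\to H^{1-m}(R)\to H^{1-m}(A)\to0 .
$$
Now apply the last statement of Lemma 3.1. $\square$

### 3.3. The algebra $A'$

View $X$ and $Y$ as dg $R$-modules through $R\to A$, and define
$$
A':=\begin{pmatrix}R&X\\ Y&k\end{pmatrix},\qquad e:=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
For $x\in X$ and $y\in Y$, the products are
$$
xy:=x\otimes y\in R,\qquad yx:=0 .
$$

The first of these pairings is a map of dg $R$-bimodules, because $X\otimes Y$ is a dg ideal of square zero. The remaining associativity conditions are
$$
(xy)x'=x(yx')\qquad\text{and}\qquad (yx)y'=y(xy').
$$
All four terms are zero, because $X\otimes Y$ acts as zero on $X$ and on $Y$. Thus $A'$ is a dg algebra.

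**Proposition 3.3.** *The dg algebra $A'$ is proper and connective. The projection $\pi:A'\to A$ deletes a vertex, and $w(A')=w(A)-1$.*

**Proof.** We have
$$
H^*(A')=H^*(R)\oplus X\oplus H^*(Y)\oplus k .
$$
Here $X$ and $k$ lie in degree $0$, and $H^*(Y)\cong M$ lies in degree $1-m$. By Lemma 3.2, $A'$ is proper and connective.

Consider the set of $j\ge1$ for which $H^{-j}\ne0$. In passing from $A$ to $A'$, its least element $m$ is removed. If $m\ge2$, then $m-1$ is inserted. Nothing else changes. Hence $w(A')=w(A)-1$.

Finally, $eA'e=ke$, $A'e=X\oplus ke$ and $eA'=Y\oplus ke$. Multiplication identifies $A'e\otimes eA'$ with
$$
(X\otimes Y)\oplus X\oplus Y\oplus ke=\ker\pi .
$$
So (2.1) is exact. $\square$

## 4. The proof of Theorem 1.1

### 4.1. Deleting one vertex

In this subsection $\pi:A'\to A$ is any homomorphism that deletes a vertex $e$. Put $P=eA'$. For $N\in\mathsf D(A')$, write $\overline N=N\otimes^{\mathbf L}_{A'}A$. Tensoring $N$ with (2.1) gives a functorial exact triangle
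$$
Ne\otimes P\longrightarrow N\longrightarrow\overline N\longrightarrow . \tag{4.1}
$$

**Proposition 4.1.** *The object $P$ is exceptional, restriction along $\pi$ is fully faithful, and there are semiorthogonal decompositions*
$$
\mathsf D^b(A')=\langle\mathsf D^b(A),P\rangle,\qquad \operatorname{perf}A'=\langle\operatorname{perf}A,P\rangle .
$$
*Consequently $\mathsf D_{sg}(A')\equiv\mathsf D_{sg}(A)$ and $HH_*(A')\cong HH_*(A)\oplus k$.*

**Proof.** We have $\mathbf R\mathrm{Hom}(P,N)=Ne$. Since $Pe=ke$, the object $P$ is exceptional.

If $N$ is restricted from $A$, then $Ne=0$, so (4.1) shows that $N\to\overline N$ is an isomorphism. It follows that restriction is fully faithful. By (4.1) again, its essential image consists of those $N$ for which $Ne$ is acyclic.

Suppose $N\in\mathsf D^b(A')$. Then $Ne\otimes P$ is a finite sum of shifts of $P$. Since $P$ has finite dimensional cohomology, so does $\overline N$. This gives the first decomposition.

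Induction along $\pi$ preserves perfect modules. Restriction does too, because (2.1) shows that $A$ is perfect over $A'$. This gives the second decomposition.

Factoring out the thick subcategory generated by $P$ turns the inclusion $\operatorname{perf}A'\subset\mathsf D^b(A')$ into the inclusion $\operatorname{perf}A\subset\mathsf D^b(A)$. The singularity categories are therefore equivalent. The last assertion follows from Proposition 2.1. $\square$

**Lemma 4.2.** *The simple $H^0(A')$-modules are the simple $H^0(A)$-modules $S_1,\dots,S_n$ together with one more, $S_0$. We have $\dim S_0e=1$, and $S_ie=0$ for $i\geq1$.*

**Proof.** Put $B'=H^0(A')$. Since $A'$ is connective, $A'e\otimes eA'$ has no cohomology in positive degrees, and its $H^0$ is $B'e\otimes eB'$. By (2.1), $H^0(A)=B'/B'eB'$. The simple $B'$-modules not killed by $e$ correspond, by $S\mapsto Se$, to the simple modules over $eB'e=k$. $\square$

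**Proposition 4.3.** $\det C(A')=\det C(A)$.

**Proof.** Choose primitive idempotents $\varepsilon_0=e,\varepsilon_1,\dots,\varepsilon_n$ in $H^0(A')$ corresponding to $S_0,\dots,S_n$. For $i\ge1$, the image of $\varepsilon_i$ in $H^0(A)$ is a primitive idempotent corresponding to $S_i$. Put
$$
u_i=\sum_p(-1)^p\dim\varepsilon_iH^p(A')e,\qquad v_j=[eH^*(A'):S_j].
$$
Since $eA'e=ke$, Lemma 4.2 gives $u_0=v_0=1$.

The long exact cohomology sequence of (2.1) is a sequence of $H^0(A')$-bimodules. Multiply it on the left by $\varepsilon_i$ and count the composition factors $S_j$, with signs. With $u=(u_1,\dots,u_n)^T$ and $v=(v_1,\dots,v_n)$, we obtain
$$
C(A')=\begin{pmatrix}1&v\\ u&uv+C(A)\end{pmatrix}
=\begin{pmatrix}1&0\\ u&I\end{pmatrix}\begin{pmatrix}1&0\\0&C(A)\end{pmatrix}\begin{pmatrix}1&v\\0&I\end{pmatrix}.
$$
Now take determinants. $\square$

**Proposition 4.4.** *$\operatorname{findim}A'<\infty$ if and only if $\operatorname{findim}A<\infty$.*

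**Proof.** Restriction is fully faithful and preserves perfect modules and simple modules. Hence $\operatorname{findim}A\le\operatorname{findim}A'$.

Conversely, suppose that $f=\operatorname{findim}A$ is finite. Choose $a\ge0$ such that $H^{<-a}(A')=0$. Let $N\in\operatorname{perf}A'$ satisfy $H^{<0}(N)=0$. By (4.1), the cohomology of $\overline N$ lies in degrees $\ge-a-1$. So
$$
\operatorname{pd}_A\overline N\le f+a+1 .
$$

For $i\ge1$ we have $\operatorname{Hom}_{A'}(N,S_i[p])=\operatorname{Hom}_A(\overline N,S_i[p])$. This vanishes for $p>f+a+1$.

It remains to treat $S_0$. For $p>0$,
$$
\operatorname{Hom}_{A'}(Ne\otimes P,S_0[p])\cong H^{-p}(Ne)^*=0 .
$$
By (4.1), for $p>0$ the space $\operatorname{Hom}_{A'}(N,S_0[p])$ is therefore a quotient of
$$
\operatorname{Hom}_{A'}(\overline N,S_0[p])=\operatorname{Hom}_A(\overline N,T[p]),\qquad T:=\mathbf R\mathrm{Hom}_{A'}(A,S_0).
$$
Because $A$ is perfect over $A'$, the module $T$ lies in $\mathsf D^b(A)$. Choose $c\ge0$ with $H^{>c}(T)=0$. Then $T$ is a finite iterated extension of objects $S_i[-j]$ with $i\ge1$ and $j\le c$. Hence $\operatorname{Hom}_A(\overline N,T[p])=0$ for $p>f+a+1+c$.

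Since $a$ and $c$ do not depend on $N$, we conclude that $\operatorname{findim}A'\le f+a+c+1$. $\square$

### 4.2. Completion of the proof

We use induction on $w(A)$. If $w(A)=0$, then $A$ is quasi-isomorphic to $H^0(A)$, and we take $\Lambda=H^0(A)$.

Suppose $w(A)>0$. Replace $A$ by $\tau_{\le0}A$ and form $A'$ as in section 3. By Proposition 3.3, $A'$ is proper and connective with $w(A')=w(A)-1$. Let $\Lambda$ be the algebra that the induction hypothesis provides for $A'$. Propositions 4.1, 4.3 and 4.4 show that $\Lambda$ has properties (1)–(5) for $A$. $\square$

## 5. An example

Let $A=k\oplus k\xi_1\oplus\dots\oplus k\xi_g$, where $|\xi_i|=-1$, all products $\xi_i\xi_j$ are zero, and $d=0$. Then $m=1$, $B=k$ and $w(A)=1$.

The module $X$ has a basis consisting of one element $x$. The module $Y$ has the basis $y_i=\overline{\xi_i}$, in degree zero. In $A'$ we have
$$
d\xi_i=xy_i,\qquad y_ix=0 .
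$$
Thus $\Lambda=H^0(A')$ is the algebra with radical square zero whose quiver has two vertices, one arrow $x$ from the first to the second, and $g$ arrows $y_1,\dots,y_g$ in the opposite direction. The Cartan matrices are
$$
C(A)=(1-g),\qquad C(\Lambda)=\begin{pmatrix}1&1\\ g&1\end{pmatrix}.
$$
Both have determinant $1-g$.

The Koszul dual of $A$ is the free algebra on $g$ generators of degree two. The construction has replaced each generator by a path of length two, in the spirit of [HSi].

## 6. Regular algebras

**Corollary 6.1.** *The following statements about a field $k$ are equivalent.*

1. *Every finite dimensional $k$-algebra of finite global dimension has Cartan determinant $1$.*
2. *Every regular, proper, connective dg $k$-algebra has Cartan determinant $1$.*

**Proof.** Statement (1) is a special case of (2). Conversely, let $A$ be as in (2), and let $\Lambda$ be given by Theorem 1.1. Then $\mathsf D_{sg}(\Lambda)=0$, so $\Lambda$ has finite global dimension. By (1), $\det C(A)=\det C(\Lambda)=1$. $\square$

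To disprove the conjecture it is therefore enough to find a connective dg counterexample. There the entries of the Cartan matrix may be negative, and a differential is available to cancel classes.

## 7. A remark

Connectivity enters at one essential point. It gives modules $X$ and $Y$, each with cohomology in a single degree, and a derivation into $X\otimes Y$ that detects $H^{-m}(A)$. The construction then moves that cohomology *up* by one degree. Classes of positive degree would be moved further from zero, so the method does not apply to them. We do not know whether Corollary 6.1 extends to all smooth finite dimensional dg algebras, which is the setting of [LSZ, Question 1.3].
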